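# Communicating Finite-State Machines and Two-Way Fixpoint Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much backward navigation a specification may contain if it is to be implemented by a communicating finite-state machine with unbounded FIFO channels. The two-way μ-calculus can be implemented on all message sequence charts of bounded *directed* cutwidth. A condition on cycles characterizes the sets of channel directions for which it can be implemented on all charts. For every other set, already propositional dynamic logic (PDL) needs Θ(log N) bits of state or message content on charts with N events. This answers a question of Bollig, Kuske, and Meinecke on PDL with converse.

## 1 Introduction

A translation from logic to automata turns a description of what a system should do into a system that does it. Over words, all of monadic second-order (MSO) logic can be translated. For concurrent systems, one has to ask which specification constructs can be afforded. This paper is about recursion along paths that run both forwards and backwards in time.

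*Communicating finite-state machines* (CFMs) consist of finitely many finite-state processes that exchange messages through FIFO channels [8]. Their behaviors are *message sequence charts* (MSCs). Under a channel bound, CFMs capture MSO logic [13, 14]. Without one, they are not closed under complement and capture only the existential fragment [7]. This was first proved for the logic without the happened-before relation. Bollig, Fortin, and Gastin added that relation, first for two first-order variables [4] and then for any number [5].

First-order logic has no recursion. The standard way to add it is *propositional dynamic logic* (PDL) [12], or more generally the *μ-calculus* [16]. Bollig, Kuske, and Meinecke translated a PDL over MSCs into CFMs [6], and [4] adds a modality for parallel events to it. Every path in that logic runs entirely forwards or entirely backwards. It was left open in [6] whether the two may be mixed, even just by walking up and down a process. Mennicke solved the model-checking problem for mixed paths under a channel bound, using walking automata instead of CFMs [17]. The star-free PDL of [5] mixes directions but iterates only along a single process. To our knowledge, the translation problem has remained open.

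The obstacle is easy to describe. To verify that paths reach their goal, a machine guesses the next step at every event. If all steps go forwards, following the guesses must come to an end. With mixed steps, the guesses may lead around a cycle, and the machine has to rule this out with messages of constant size.

We let formulas walk along processes in both directions, and along messages in a given set Δ of directions. We prove the following.

- **A general translation.** The μ-calculus over Δ can be implemented on every class of MSCs on which the graph of allowed moves has bounded *directed cutwidth*. Only backward moves count towards this parameter, so the channels may be unbounded and the MSCs may contain arbitrarily large grids.
- **A dichotomy.** A condition on the cycles of Δ, which we call *tameness*, holds iff the μ-calculus over Δ can be translated into CFMs on all MSCs, and iff PDL over Δ can.
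- **The exact price.** If Δ is not tame, then on MSCs with N events, Θ(log N) bits of state or message content are necessary and sufficient.

The question of [6] thus has two answers. Forward messages can be mixed freely with both process directions, even in the full μ-calculus. PDL with unrestricted converse cannot be translated, already for two processes.

The main technical step is to *define*, inside an MSC, a linear order with few backward moves, knowing only that one exists. This order need not respect causality or even the order of a process. The step is in the spirit of the definable tree decompositions of Bojańczyk and Pilipczuk [3]. Along the order, we summarize paths by tables of bounded size, as Shepherdson did for two-way automata [20] and Berwanger et al. did for games of bounded DAG-width [1].

We use two external results beyond standard facts on the μ-calculus: the first-order theorem of [5], and the lower bound on the nondeterministic communication complexity of connectivity, due to Raz and Spieker [18] and recently made tight by Zhang [21]. The closest earlier negative results concern PDL with intersection [6] and alternating automata on pictures [15]. Both rely on features that PDL with converse lacks. Planar connectivity, in contrast, is recognizable on pictures [19].

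**Outline.** Section 2 fixes the definitions and states the results. Section 3 reduces the translation to a test for cycles, which is constructed in Section 4. Section 5 proves the dichotomy, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Communicating Finite-State Machines

Fix a finite set $P$ of *processes*. The set of *channels* is $\mathit{Ch}=\{(p,q)\in P^2\mid p\ne q\}$. Let $\Sigma$ be a finite alphabet.

**Definition 1.** An *MSC* $M=(E,\to,\lhd,\lambda)$ has a finite non-empty set of events $E=\biguplus_{p\in P}E_p$ and a labeling $\lambda:E\to\Sigma$. The relation $\to$ is the union of the successor relations of linear orders on the sets $E_p$. The *message relation* ${\lhd}\subseteq\bigcup_{(p,q)\in \mathit{Ch}}E_p\times E_q$ satisfies the following:

- every event belongs to at most one message;
- if $e\lhd f$ and $e'\lhd f'$ use the same channel, then $e\to^*e'$ iff $f\to^*f'$;
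- ${\to}\cup{\lhd}$ is acyclic.

We let ${\le}=({\to}\cup{\lhd})^*$.

**Definition 2.** A *CFM* has a finite set of message contents, a finite transition system with an initial state for every process, and a set of accepting tuples of states. Every transition carries a letter. It is internal, or it sends or receives a given content on a given channel.

A *run* assigns to each event a transition of the matching letter and kind. These transitions must form a path from the initial state on every process and agree on the content of every message. The run is *accepting* if the tuple of last states is. The MSCs with an accepting run form the language $L(\mathcal A)$. The *size* of $\mathcal A$ is the maximum of the number of contents and the numbers of states per process.

First-order (FO) formulas use the predicates $p(x)$, $a(x)$, $x\in X$, $=$, $\to$, $\lhd$, and $\le$. An EMSO formula has the form $\exists X_1\ldots\exists X_n.\psi$ with $\psi$ in FO. We say that such a formula *guesses* a labeling of the events over a finite alphabet and *checks* $\psi$.

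**Theorem 3 ([5]).** Every EMSO sentence can be effectively translated into a CFM with the same language, and conversely.

### 2.2 Fixpoint Logic and PDL

Every channel $c$ has two *opposite directions*. The partial function $c^+$ maps a send event on $c$ to the matching receive event, and $c^-$ is its inverse. Let $\Delta$ be a set of directions. The *$\Delta$-steps* are the elements of $\Delta$ together with the partial functions $\to$ and ${\leftarrow}={\to}^{-1}$. A *$\Delta$-move* is a pair $(e,d(e))$ for a $\Delta$-step $d$.

The formulas of the μ-calculus $\mathrm L_\mu[\Delta]$ are given by

$$\alpha::=p\mid\neg p\mid a\mid\neg a\mid X\mid\alpha\vee\alpha\mid\alpha\wedge\alpha\mid\langle d\rangle\alpha\mid[d]\alpha\mid\mu X.\alpha\mid\nu X.\alpha ,$$

where $p\in P$, $a\in\Sigma$, and $d$ is a $\Delta$-step. A closed formula defines a set $[\![\alpha]\!]\subseteq E$ as usual. The logic $\mathrm{PDL}[\Delta]$ is given by

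$$\alpha::=p\mid a\mid\neg\alpha\mid\alpha\vee\alpha\mid\langle\pi\rangle\alpha,\qquad \pi::=d\mid\alpha?\mid\pi;\pi\mid\pi+\pi\mid\pi^*.$$

It embeds into $\mathrm L_\mu[\Delta]$ in the standard way. In both logics, a *sentence* $\varphi$ is a Boolean combination of statements $\mathsf E\alpha$ ("some event satisfies the closed formula $\alpha$"). We write $\mathsf A\alpha$ for $\neg\mathsf E\neg\alpha$, and $L(\varphi)$ for the set of models. *PDL with converse* is $\mathrm{PDL}[\Delta]$ where $\Delta$ contains all directions.

**Example 4.** Let $\mathsf{msg}$ be the sum of all $c^+$. Consider the walk that goes back along a process to the latest $a$, follows the message sent there, and repeats. The sentence $\mathsf A\langle((\neg a)?;\leftarrow\ +\ a?;\mathsf{msg})^*\rangle b$ says that this walk meets a $b$ wherever it starts. It mixes directions under a star, so the translations of [5, 6] do not apply to it.

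### 2.3 Main Results

A *cut* of a linear order $\prec$ is an initial segment. A move $(e,f)$ is *forward* if $e\prec f$, and *backward* otherwise. It *enters* the cut $Y$ if $e\notin Y$ and $f\in Y$.

**Definition 5.** The *width* of a linear order on $E$ is the largest number of $\Delta$-moves that enter one of its cuts. By $\mathrm{wd}_\Delta(M)$, we denote the least width of any linear order on $E$.

This is the directed cutwidth [9] of the graph of $\Delta$-moves. For instance, suppose that $M$ has a linearization in which each channel $c$ with $c^-\in\Delta$ holds at most $B$ messages at a time. Then $\mathrm{wd}_\Delta(M)\le|P|+B|\mathit{Ch}|$, however full the other channels get.

**Theorem 6.** For every set $\Delta$, every $k\in\mathbb N$, and every sentence $\varphi\in\mathrm L_\mu[\Delta]$, one can construct a CFM $\mathcal A$ such that

$$\{M\in L(\varphi)\mid \mathrm{wd}_\Delta(M)\le k\}\ \subseteq\ L(\mathcal A)\ \subseteq\ L(\varphi).$$

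The *direction graph* $G_\Delta$ is the multigraph on $P$ whose arcs are the elements of $\Delta$. For $c=(p,q)$, the arc $c^+$ leads from $p$ to $q$, and $c^-$ leads from $q$ to $p$. A *circuit* is a simple directed cycle of $G_\Delta$ that is not of the form $\{c^+,c^-\}$. It is *positive* if all its arcs have sign $+$, and *negative* if all have sign $-$.

**Definition 7.** The set $\Delta$ is *tame* if each strongly connected component of $G_\Delta$ has only positive circuits, or only negative circuits, or exactly one circuit.

**Example 8.** The set of all $c^+$ is tame, and so is the set of all $c^-$. With two processes, any three of the four directions form a tame set, but all four do not. Of the six directions of the channels $(p,q)$, $(q,r)$, $(p,r)$, the five other than $(p,r)^+$ form a tame set, whose only circuit uses both signs.

**Theorem 9.** For every set $\Delta$ of directions, the following are equivalent:

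1. $\Delta$ is tame.
2. $\mathrm{wd}_\Delta$ is bounded on the class of all MSCs.
3. Every $\mathrm L_\mu[\Delta]$ sentence, over any alphabet, is equivalent to a CFM.
4. Every $\mathrm{PDL}[\Delta]$ sentence, over any alphabet, is equivalent to a CFM.

If $\Delta$ is not tame, there is a $\mathrm{PDL}[\Delta]$ sentence for which the smallest CFM that is correct on all MSCs with at most $N$ events has size $N^{\Theta(1)}$. Size $N^{O(1)}$ suffices for every μ-calculus sentence.

**Corollary 10.** If $|P|\ge2$, then PDL with converse cannot be translated into CFMs, nor into EMSO logic with the happened-before relation.

## 3 From Fixpoint Logic to CFMs

Let $Q$ be a finite set. A *$(\Delta,Q)$-graph* over $M$ is a directed graph $H$ on $E\times Q$ such that, for every edge $((e,s),(f,s'))$, either $e=f$ or $(e,f)$ is a $\Delta$-move. Given $F\subseteq E\times Q$, we call $(H,F)$ *safe* if no cycle of $H$ visits $F$. Since steps are partial functions, $(H,F)$ can be encoded by a labeling of $E$ over an alphabet that depends only on $\Delta$ and $Q$.

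**Proposition 11.** Given $\Delta$, $Q$, and $k$, one can construct an EMSO sentence over MSCs labeled with pairs $(H,F)$ such that:

- if the sentence holds, then $(H,F)$ is safe;
- if $(H,F)$ is safe and $\mathrm{wd}_\Delta(M)\le k$, then the sentence holds.

The proof is given in Section 4. Here, we derive Theorem 6 from it.

**Lemma 12.** Given $k$ and a closed formula $\alpha\in\mathrm L_\mu[\Delta]$, one can construct an EMSO formula $\psi(X)$ that holds only for $X=[\![\alpha]\!]$, and does hold for this set if $\mathrm{wd}_\Delta(M)\le k$.

*Proof.* We use the model-checking game of $\alpha$ [11]. Its positions form a set $E\times Q$, where $Q$ is the set of subformulas, and its graph is an FO-definable $(\Delta,Q)$-graph. Each position has an owner, 0 or 1, and one of boundedly many priorities. A player who cannot move loses. Player $i$ wins an infinite play if the largest priority seen infinitely often has parity $i$. Player 0 wins from $(e,\alpha)$ iff $e\in[\![\alpha]\!]$. Both players have positional strategies that win from their entire winning regions.

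The formula $\psi$ guesses a partition $E\times Q=W_0\uplus W_1$. It also guesses one outgoing edge at every position of $W_i$ that is owned by player $i$. Let $H$ consist of these edges and of all edges that leave the remaining positions. The formula checks that the guessed edges exist and that $H$ has no edge between $W_0$ and $W_1$.

The guessed strategies are then winning on $W_0$ and $W_1$ iff the largest priority on every cycle of $H$ inside $W_i$ has parity $i$. For a priority $j$, let $H_j$ consist of the edges of $H$ between positions of priority at most $j$. Let $F_j$ be the set of positions of priority $j$ outside $W_{j\bmod2}$. The condition on cycles says that all pairs $(H_j,F_j)$ are safe, and $\psi$ tests this by Proposition 11. Finally, it checks that $X=\{e\mid(e,\alpha)\in W_0\}$. ∎

*Proof of Theorem 6.* For each $\mathsf E\alpha$ in $\varphi$, guess the set $[\![\alpha]\!]$ and verify it by Lemma 12. Check the required Boolean combination of non-emptiness conditions, and apply Theorem 3. ∎

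With counters, no assumption on the width is needed.

**Proposition 13.** For every μ-calculus sentence $\varphi$ and every $N$, some CFM of size $N^{O(1)}$ agrees with $\varphi$ on all MSCs with at most $N$ events.

*Proof.* If $|E|\le N$, then $(H,F)$ is safe iff there is a function $E\times Q\to\{0,\dots,N|Q|\}$ that never increases along an edge and decreases along every edge with source in $F$. Indeed, if $(H,F)$ is safe, one can map each vertex to the number of vertices reachable from it. Use such functions instead of Proposition 11 in the proof of Lemma 12. Every check then relates an event to its at most three neighbors, and there are $N^{O(1)}$ possible guesses per event. A CFM carries out these checks by passing the guesses on in its states and messages. Its acceptance condition evaluates the Boolean combination. ∎

## 4 Testing for Cycles

This section proves Proposition 11. We first define an order of small width, and then follow the paths of $H$ along it.

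### 4.1 Defining an Order of Small Width

An order of small width may visit the events of a process in a complicated way. The next lemma shows that it is nevertheless definable on each of boundedly many classes.

**Lemma 14.** For every $k$, one can construct a finite alphabet $\Gamma_k$ and an FO formula $\theta_k(x,y)$ over $\Gamma_k$-labeled words with the following property. Let $(L,<)$ be a finite linear order. Let $\prec$ be a second linear order on $L$, each of whose cuts separates at most $k$ pairs of $<$-neighbors. Then $L$ has a $\Gamma_k$-labeling such that, for all distinct $x,y$ with the same label, $x\prec y$ iff $\theta_k(x,y)$ holds.

*Proof.* We use induction on $k$. There is nothing to show if $|L|\le1$, which covers the case $k=0$. Otherwise, let $a$ and $z$ be the $\prec$-least and the $\prec$-greatest element. We assume $a<z$. The other case is symmetric, and one bit in every label tells which case applies.

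Call $x\in[a,z]$ a *record* if $y\prec x$ for all $y$ with $a\le y<x$. Let $a=r_1<\dots<r_n=z$ be the records, so that $r_1\prec\dots\prec r_n$. Deleting them leaves possibly empty intervals $I_0,\dots,I_n$, where $I_i$ lies between $r_i$ and $r_{i+1}$ for $0<i<n$. All elements of such an inner interval $I_i$ are $\prec$-smaller than $r_i$.

Every cut other than $\emptyset$ and $L$ contains $a$ but not $z$. It therefore separates the first record outside it from that record's left neighbor. Hence it separates at most $k-1$ pairs of neighbors inside any $I_i$, and the induction hypothesis applies to each $I_i$.

For a non-empty inner interval $I_i$, let $J_i$ be the set of cuts that meet $I_i$ but do not contain $r_i$. It is an interval in the chain of all cuts. Every cut in $J_i$ separates two neighbors in $I_i\cup\{r_i\}$, and these sets are pairwise disjoint. So each cut belongs to at most $k$ of the $J_i$. By greedy coloring of intervals, we can give the $I_i$ colors from $\{1,\dots,k\}$ such that equal colors imply disjoint sets $J_i$.

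Suppose that $i<j$ and that $I_i$ and $I_j$ have the same color. The largest cut not containing $r_i$ belongs to $J_i$, hence not to $J_j$. It does not contain $r_j$, so it does not meet $I_j$. Thus all of $I_i$ is $\prec$-smaller than all of $I_j$. We give $I_0$ and $I_n$ two further colors.

Now mark the records. Label every other element with the color of its interval and the label it gets by induction. Let $x,y$ have the same label. If they lie in the same $I_i$, which is FO-expressible, we compare them by $\theta_{k-1}$ relativized to $I_i$. In all other cases, $x\prec y$ iff $x<y$. ∎

The interleaving of these classes need not be definable. We replace it with another interleaving, which is definable and still has small width.

**Lemma 15.** Given $\Delta$ and $k$, one can construct a number $k'$ and an FO formula $\sigma(x,y)$ over additionally labeled MSCs with the following property. If $\mathrm{wd}_\Delta(M)\le k$, then for some labeling of $M$, the formula $\sigma$ defines a linear order on $E$ of width at most $k'$.

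*Proof.* Let $\prec$ have width at most $k$. Both $\to$ and $\leftarrow$ are steps, so a cut that separates two neighbors on a process is entered by a move between them. We can thus apply Lemma 14 to every process. This partitions $E$ into $r=|P|\cdot|\Gamma_k|$ classes $C_1,\dots,C_r$, on each of which $\prec$ is FO-definable from the labels.

For $e\in C_i$ and $f\in C_j$, write $e\mathrel Df$ if

- $i=j$ and $e\prec f$, or
- $i\ne j$ and more than $k$ moves lead from $\{e'\in C_i\mid e\preceq e'\}$ to $\{f'\in C_j\mid f'\preceq f\}$.

Only events of the same class are compared here, so $D$ is FO-definable. Moreover, $e\mathrel Df$ implies $e\prec f$. Otherwise we would be in the second case with $f\prec e$, and more than $k$ moves would enter the cut that ends with $f$.

Hence ${\sqsubseteq}=D^*$ is a partial order. If two events of a $D$-path lie in the same class, then the earlier one has a $D$-edge to the later one. So a shortest $D$-path contains at most two events of each class, and $\sqsubseteq$ is FO-definable.

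Let $h_i(e)$ be the number of events $g\in C_i$ with $g\sqsubseteq e$, and let $h(e)=(h_1(e),\dots,h_r(e))$. Since the classes are chains of $\sqsubseteq$, we have $e\sqsubseteq f$ iff $h(e)\le h(f)$ componentwise. Comparing these vectors lexicographically therefore yields a linear extension $\prec'$ of $\sqsubseteq$. It is FO-definable, because $h_i(e)<h_i(f)$ iff some $g\in C_i$ satisfies $g\sqsubseteq f$ and $g\not\sqsubseteq e$. Let $\sigma$ be the resulting formula.

Consider a cut $Y$ of $\prec'$ and the moves from $C_i\setminus Y$ to $C_j\cap Y$, assuming both sets are non-empty. If $i=j$, there are at most $k$ of them, since $Y$ agrees on $C_i$ with a cut of $\prec$. If $i\neq j$, let $e$ be the least event of $C_i\setminus Y$, and $f$ the greatest event of $C_j\cap Y$. As $f\prec'e$, we do not have $e\mathrel Df$. So again there are at most $k$ such moves. We can take $k'=kr^2$. ∎

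### 4.2 Following Paths Along the Order

Let $e_1\prec\dots\prec e_m$ be an order on $E$ of width at most $k'$, and let $H$ be a $(\Delta,Q)$-graph. For $Y\subseteq E$, we write $\hat Y=Y\times Q$. We use the following notation:

- $V_t=\{e_1,\dots,e_t\}$;
- $B_t$ is the set of targets of the moves that enter $V_t$, with $B_0=\emptyset$;
- $X_t=B_{t-1}\cup\{e_t\}$, so that $B_t\subseteq X_t$ and $|X_t|\le k'+1$;
- for $y\in\hat V_t$, $S_t(y)$ is the set of all $u\in\hat X_t$ from which $H$ has a possibly empty path to $y$ inside $\hat V_t$;
- $T_t=\{(u,v)\in\hat X_t\times\hat X_t\mid u\in S_t(v)\}$.

The tables $T_t$ have bounded size. However, a forward move to $e_t$ may start at an event that has long left the sets $X_i$. The sets $S_t(y)$ keep track of such events.

**Lemma 16.**

1. For $y\in\hat V_{t-1}$, we have $S_t(y)=f_t(S_{t-1}(y))$, where
$$f_t(S)=\{u\mid(u,w)\in T_t\text{ for some }w\in S\cap\hat B_{t-1}\}.$$
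2. $T_t$ is the reflexive transitive closure, on $\hat X_t$, of the following pairs:
   - (a) the pairs of $T_{t-1}$ with both components in $\hat B_{t-1}$;
   - (b) the edges of $H$ from $\{e_t\}\times Q$ to $\hat V_t$;
   - (c) the pairs $(u,v)\in\hat B_{t-1}\times(\{e_t\}\times Q)$ such that $u\in S_{t-1}(y)$ for some edge $(y,v)$ of $H$ with $y\in\hat V_{t-1}$.

*Proof.* Note first that every edge from $\{e_t\}\times Q$ to $\hat V_{t-1}$ ends in $\hat B_{t-1}$. In both claims, the inclusion from right to left follows by concatenating paths.

For the converse in 1., take a path from $u\in\hat X_t$ to $y$ inside $\hat V_t$. If it avoids $\{e_t\}\times Q$, let $w=u$. Otherwise, let $w$ be the vertex that follows its last visit to this set. In both cases, $(u,w)\in T_t$ and $w\in S_{t-1}(y)\cap\hat B_{t-1}$.

For the converse in 2., split a path between two elements of $\hat X_t$ at every vertex of $\{e_t\}\times Q$ and at the vertex following it. Each piece that is not an edge of kind (b) starts in $\hat B_{t-1}$ and stays in $\hat V_{t-1}$, except possibly for its last vertex. It gives a pair of kind (a) or (c). ∎

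To evaluate (c), we have to compose the maps $f_t$ over long intervals. The following device is known, see [2, 10]. We include the short proof.

**Lemma 17.** Let $Z$ be a finite set and $f_1,\dots,f_m:Z\to Z$. There are bijections $\kappa_1,\dots,\kappa_m:Z\to\{1,\dots,|Z|\}$ such that

$$\kappa_t(f_t(z))\le\kappa_{t-1}(z)\qquad\text{for all }t\ge2\text{ and }z\in Z.\tag{$*$}$$

For all $z,z'\in Z$, there is an FO formula that expresses "$(f_j\circ\dots\circ f_{i+1})(z)=z'$" for positions $i\le j$, in every word $(f_1,\kappa_1)\cdots(f_m,\kappa_m)$ that satisfies $(*)$.

*Proof.* Given $\kappa_{t-1}$, assign to each element in the image of $f_t$ the least number of any of its preimages. These numbers are distinct. Distribute the unused numbers arbitrarily.

Along the trajectory $z_i=z$, $z_t=f_t(z_{t-1})$, the numbers $\kappa_t(z_t)$ never increase. So $[i,j]$ splits into at most $|Z|$ intervals on which they are constant. The formula quantifies over the endpoints of these intervals and takes a disjunction over their numbers. This names an element of $Z$ at every position of $[i,j]$. The formula checks that these elements form a trajectory from $z$ to $z'$. ∎

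*Proof of Proposition 11.* We first show how to verify the tables $T_t$ of an arbitrary graph $H$. The sentence guesses a labeling as in Lemma 15, and checks that $\sigma$ defines a linear order of width at most $k'$. This is an FO condition.

Number the elements of each $X_t$ according to this order. The statement "$x$ is the $i$-th element of $X_t$" is an FO property of $x$ and $e_t$. Subsets of $\hat X_t$ thereby become elements of the fixed set $Z=2^{\{1,\dots,k'+1\}\times Q}$, and $T_t$ and $f_t$ become letters of a fixed alphabet.

At every $e_t$, the sentence guesses $T_t$, $f_t$, and $\kappa_t$. It checks $(*)$, and that $f_t$ is obtained from the guessed $T_t$ as in Lemma 16(1). It also checks that $T_t$ is the closure described in Lemma 16(2). For $y\in\{e_i\}\times Q$ with $i<t$, it evaluates $S_{t-1}(y)$ as

$$(f_{t-1}\circ\dots\circ f_{i+1})\bigl(\{u\mid(u,y)\in T_i\}\bigr),$$

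using Lemma 17. All these checks are first-order.

The true tables pass the checks, with suitable $\kappa_t$. Conversely, the checks determine $T_t$ from the guessed tables with smaller index, by the recurrence of Lemma 16. By induction on $t$, all guessed tables are the true ones.

Now let $(H,F)$ be given. We apply the construction to the graph $H'$ on $E\times Q\times\{0,1\}$ that has the edges $((u,b),(v,b))$ for every edge $(u,v)$ of $H$ and $b\in\{0,1\}$, and also the edge $((u,0),(v,1))$ if $u\in F$. Then $H$ has a cycle through $F$ iff some table $T_t$ of $H'$ contains a pair $((e_t,s,0),(e_t,s,1))$. For the direction from left to right, let $e_t$ be the greatest event on the cycle. The sentence checks that there is no such pair. ∎

## 5 Tame and Non-Tame Directions

In Theorem 9, the implication 2 ⇒ 3 follows from Theorem 6, the implication 3 ⇒ 4 is immediate, and the upper bound is Proposition 13. It remains to prove 1 ⇒ 2 and the lower bound, which gives 4 ⇒ 1.

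### 5.1 Tame Sets Have Bounded Width

We call a move a *message move* if it is given by a direction, and a *process move* otherwise.

**Lemma 18.** Let $\Delta$ be a set of directions between the processes of some $K\subseteq P$, all of whose circuits are positive. In every MSC, the events on $K$ have a linear order such that:

- it extends $\to$;
- every message move is forward or joins consecutive events;
- if $c^+,c^-\in\Delta$, the two ends of every message on $c$ are consecutive.

*Proof.* Consider the graph formed by the $\to$-edges on $K$ and the message moves. We claim that no closed walk in it contains a $\to$-edge. Otherwise, take such a walk with the fewest message moves. These moves divide it cyclically into at least two segments, each on one process.

Suppose that two segments, from $a$ to $b$ and from $a'$ to $b'$, lie on the same process. If $a'\to^+b$, we can close the part of the walk from $b$ to $a'$ by $\to$-edges, which contradicts minimality. The case $a\to^+b'$ is symmetric. In the remaining case, $a\to^*b\to^*a'\to^*b'\to^*a$, so the four events are equal. The walk then splits into two closed walks with fewer message moves, one of which contains a $\to$-edge. This is again a contradiction.

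So the walk follows a simple cycle of $G_\Delta$. This cannot be a positive circuit, as ${\to}\cup{\lhd}$ is acyclic. Hence it is some $\{c^+,c^-\}$. The walk then consists of two messages $e\lhd f$ and $e'\lhd f'$ on $c$, with $f\to^*f'$ and $e'\to^*e$. The FIFO condition gives $e=e'$ and $f=f'$, so the walk has no $\to$-edge. This proves the claim.

Every event is in at most one message. Hence every strongly connected component of the graph is a single event or the two ends of a message. List the components in topological order. ∎

**Proposition 19.** If $\Delta$ is tame, then $\mathrm{wd}_\Delta(M)\le3|P|+3$ for all MSCs $M$.

*Proof.* Order the strongly connected components of $G_\Delta$ topologically, and list the events component by component. Moves between different components are then forward. So it suffices to order the events of a single component $K$, and we restrict $\Delta$ to its arcs.

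If all circuits are positive, the order of Lemma 18 has width at most $|P|+1$. Each cut is entered by at most one move per process and at most one message move. If all circuits are negative, apply Lemma 18 to the set of opposite directions and reverse the order.

Now suppose there is exactly one circuit $C$. It has an arc $d$ whose opposite is not in $\Delta$, since otherwise its reversal would be a second circuit. Every arc lies on a simple cycle, so the opposite of each arc outside $C$ is in $\Delta$.

Let $U$ be the undirected multigraph on $K$ with one edge for each channel used by $\Delta$. We claim that $C$ is its only cycle. Another cycle that meets $C$ in at most one vertex could be traversed in $G_\Delta$, giving a second circuit. Another cycle that meets $C$ in two or more vertices contains a path that joins two distinct vertices of $C$ and is otherwise disjoint from $C$. Together with a part of $C$, this path also gives a second circuit. This proves the claim.

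Removing the channel of $d$ from $U$ therefore leaves a forest. Both directions of the channels of this forest form a set without circuits. Let $\prec_0$ be the order that Lemma 18 provides for that set. Apart from the $d$-moves, each cut of $\prec_0$ is crossed by at most $|P|$ process edges and one message of $\Delta$.

By the FIFO condition, the partial function $d$ preserves $\prec_0$. So no cut is crossed by both a forward and a backward $d$-move. Split the sequence of events into *blocks* at all cuts that are not crossed by a backward $d$-move. Obtain $\prec$ by reversing each block in place.

A backward $d$-move of $\prec_0$ lies within a block and becomes forward. A forward one joins different blocks and stays forward. So no $d$-move enters a cut of $\prec$. Every cut of $\prec$ consists of some initial blocks and a final segment of the next block, so it is a Boolean combination of three cuts of $\prec_0$. Hence it is entered by at most $3(|P|+1)$ moves. ∎

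The translations can be nested, with a different tame set at each level.

**Corollary 20.** Consider the logic in which FO formulas with one free first-order variable and closed $\mathrm L_\mu[\Delta]$ formulas, for arbitrary tame sets $\Delta$, may be used as unary predicates inside one another. Its closure under outermost existential set quantification is expressively equivalent to CFMs.

*Proof.* Guess the extension of every nested predicate. Treating the inner ones as labels, verify each guess by an FO formula or by Lemma 12 with $k=3|P|+3$. Then apply Theorem 3. ∎

This logic contains FO, the PDL of [6] over finite MSCs, and its extension by the parallel modality from [4].

### 5.2 The Lower Bound

Consider pairs $(G_1,G_2)$ of undirected graphs on $\{1,\dots,n\}$. A *rectangle* is a set of pairs of the form $\mathcal G_1\times\mathcal G_2$. Let $\mathrm{cov}(n)$ be the least number of rectangles whose union is the set of pairs for which $G_1\cup G_2$ is connected.

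**Theorem 21 ([21]).** $\log\mathrm{cov}(n)=\Omega(n\log n)$.

The earlier bound $\Omega(n\log\log n)$ of [18] already suffices for the equivalences in Theorem 9 and for Corollary 10.

Given *delays* $\delta:\mathit{Ch}\to\mathbb N$, let the arc $c^+$ have weight $\delta(c)$ and the arc $c^-$ have weight $-\delta(c)$.

**Lemma 22.** If $\Delta$ is not tame, there are delays $\delta$, a process $p_0$, a number $\ell\ge1$, and closed walks $W^+$ and $W^-$ of $G_\Delta$ at $p_0$ of weights $\ell$ and $-\ell$, respectively.

*Proof.* Take a component that violates Definition 7. View its circuits as pairwise distinct non-zero vectors in $\{-1,0,1\}^{\mathit{Ch}}$.

We first find circuits $v,w$ and a channel $c$ such that $v$ has an entry $1$, $w$ has an entry $-1$, and $v(c)>w(c)$. If there is a positive circuit, take it as $v$, and take a circuit that is not positive as $w$. The case of a negative circuit is symmetric. Otherwise all circuits use both signs, and any two distinct ones will do, in a suitable order.

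Define $\delta$ as follows, with all other delays equal to $0$.

- If $v(c)=1$ and $w(c)=-1$, let $\delta(c)=1$.
- If $v(c)=1$ and $w(c)=0$, let $\delta(c)=2$, and $\delta(c')=1$ for one $c'$ with $w(c')=-1$.
- If $v(c)=0$ and $w(c)=-1$, let $\delta(c)=2$, and $\delta(c')=1$ for one $c'$ with $v(c')=1$.

In each case, $v$ has positive weight and $w$ has negative weight. Fix $p_0$ in the component. Going around $v$, respectively $w$, often enough gives closed walks at $p_0$ of weights $i>0$ and $-j<0$. Repeat them $j$ and $i$ times, respectively. ∎

**Proposition 23.** If $\Delta$ is not tame, there are a $\mathrm{PDL}[\Delta]$ sentence $\varphi$ and $\varepsilon>0$ such that, for all large $N$, every CFM that agrees with $\varphi$ on the MSCs with at most $N$ events has size at least $N^\varepsilon$.

*Proof.* Fix $\delta,p_0,\ell,W^+,W^-$ as in Lemma 22, and let $\Sigma=\{\mathtt o,\mathtt u,\mathtt v,\#,\bullet\}$. Let $b\ge1$ and $n=\ell b$. As in [7], we encode grids in MSCs.

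*The MSCs.* An edge $\{i,j\}$ with $1\le i<j\le n$ is encoded by a *column*: the word of length $n$ with $\mathtt u$ at position $i$, $\mathtt v$ at position $j$, and $\mathtt o$ elsewhere. For a graph $G$ on $\{1,\dots,n\}$, fix a spanning forest. Let $w(G)$ consist of the columns of its edges, padded to $n$ columns with copies of $\mathtt o^n$. Put

$$g=\max(|W^+|,|W^-|)\cdot(1+b\max\delta)\qquad\text{and}\qquad w=\#^g\,w(G_1)\,w(G_2)\,\#^g.$$

The MSC $M(G_1,G_2)$ consists of $|w|$ *rounds*. Every process starts each round with an internal event, its *tick*. The tick of $p_0$ in round $t$ carries the $t$-th letter of $w$, and all other ticks carry $\#$. On each channel $c$, one message is sent in round $t$ and received in round $t+1+b\delta(c)$, whenever both rounds exist. The send and receive events of a round follow the tick in a fixed order and carry $\bullet$.

This is an MSC, since the delay on each channel is constant and positive. It has $O(n^2)$ events.

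*The sentence.* Define

$$\begin{aligned}
\mathsf{in}&=(\to;\bullet?)^*, & \mathsf{next}&={\to};(\bullet?;\to)^*;(\neg\bullet)?,\\
\mathsf{out}&=(\bullet?;\leftarrow)^*;(\neg\bullet)?, & \mathsf{prev}&={\leftarrow};\mathsf{out}.
\end{aligned}$$

The programs $\mathsf{next}$ and $\mathsf{prev}$ lead from a tick to the adjacent ticks of the same process. With an arc $c^+$, associate the program $\mathsf{in};c^+;\mathsf{out};\mathsf{prev}$. With an arc $c^-$, associate $\mathsf{in};c^-;\mathsf{out};\mathsf{next}$. As long as the rounds involved exist, such a program leads from a tick at the tail of the arc to a tick at its head. It changes the round by $b$ times the weight of the arc. Let $\mathsf{right}$ and $\mathsf{left}$ be the compositions of these programs along $W^+$ and $W^-$.

Let $\mathsf{cell}=\mathtt o\vee\mathtt u\vee\mathtt v$. The events that satisfy it form a grid with $n$ rows and $2n$ columns. From any of them, $\mathsf{right}$ leads exactly $n$ rounds forwards on $p_0$, and $\mathsf{left}$ leads exactly $n$ rounds backwards. The margins $\#^g$ ensure that all intermediate rounds exist. Now let

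$$\begin{aligned}
\pi={}&(\mathsf{right}+\mathsf{left});\mathsf{cell}?\\
&+\ \mathtt u?;\mathsf{next};(\mathtt o?;\mathsf{next})^*;\mathtt v?\\
&+\ \mathtt v?;\mathsf{prev};(\mathtt o?;\mathsf{prev})^*;\mathtt u?,\\[2pt]
\varphi={}&\mathsf A\bigl(\mathsf{cell}\Rightarrow\langle\pi^*\rangle(\mathsf{cell}\wedge\langle\mathsf{prev}\rangle\#)\bigr).
\end{aligned}$$

This sentence does not depend on $b$. The program $\pi$ links adjacent cells of a row, as well as the two marked cells of a column, in both directions. Only the first cell of the first row satisfies $\mathsf{cell}\wedge\langle\mathsf{prev}\rangle\#$. Therefore, $M(G_1,G_2)\models\varphi$ iff $G_1\cup G_2$ is connected.

*Counting runs.* Let $\mathcal A$ be a CFM of size $s$ that agrees with $\varphi$ on all $M(G_1,G_2)$. These MSCs differ only in their labels. The labels in the first $g+n^2$ rounds depend only on $G_1$, and the remaining labels only on $G_2$.

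The *interface* of a run consists of the states of the processes after round $g+n^2$ and the contents of the messages then in transit. There are $O(n)$ such messages, so there are $s^{O(n)}$ interfaces. Two accepting runs with the same interface can be spliced at that point. Hence the pairs $(G_1,G_2)$ that have an accepting run with a given interface form a rectangle. This gives $\mathrm{cov}(n)\le s^{O(n)}$, and Theorem 21 yields $s\ge n^{\Omega(1)}$. Finally, given $N$, choose $b$ of order $\sqrt N$ such that the MSCs have at most $N$ events. ∎

This completes the proof of Theorem 9. Corollary 10 follows by Example 8 and Theorem 3.

**Remark 24.** The MSCs of [6] have no internal events, and their only labels are the types of the send and receive events. The lower bound carries over to that model. Replace each tick labeled $x$ by a message to an additional process $r_x$, received in the same round. These extra channels are empty at the interface.

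## 6 Conclusion

CFMs can evaluate the two-way μ-calculus on MSCs whose graph of allowed moves has bounded directed cutwidth. Over the class of all MSCs, this condition is also necessary, already for PDL, and it can be read off the direction graph. For every other set of directions, the obvious implementation with logarithmic counters is optimal up to a constant factor in the number of bits.

Several questions remain. Our translation goes through Theorem 3, and we have not determined the optimal size of the resulting CFMs. We do not know whether bounded width is necessary on every class of MSCs that is closed under deleting messages. Finally, Corollary 20 allows the parallel modality of [4] only on closed formulas. It is open whether PDL remains implementable when jumps to parallel events may be iterated.
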